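\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{palatino}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{obs}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of 3D enstrophy cascade]
{A short proof of 3D enstrophy cascade in physical scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dascaliuc and Gruji\'c showed that a 3D Navier-Stokes flow with
$\frac12$-H\"older coherent vorticity direction exhibits an enstrophy
cascade in physical scales, provided a Kraichnan-type scale is small
and the enstrophy obeys a localization and a modulation condition. The
purpose of this note is to give a short proof of their theorem. The
ensemble average is written as the flux against one test function, so
that vortex stretching has to be estimated only once, at the integral
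scale. That estimate follows from the Biot-Savart law and the
inequalities of Cauchy-Schwarz and Hardy.
\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be the velocity of an incompressible fluid of unit viscosity
filling $\mathbb{R}^3$. By the Navier-Stokes equations, the vorticity
$\omega=\operatorname{curl}u$ evolves according to
\begin{equation}\label{vorticity}
 \partial_t\omega+(u\cdot\nabla)\omega-\triangle\omega
 =(\omega\cdot\nabla)u .
\end{equation}
One speaks of an \emph{enstrophy cascade} when the mean flux of
$\frac12|\omega|^2$ toward smaller scales is positive and nearly
constant over a range of scales.

\medskip

For planar flows the right-hand side of (\ref{vorticity}) is absent,
and sufficient conditions for a cascade are available in wavenumbers
\cite{FJMR02} and in physical space \cite{DaGr2D}. The latter work
averages local fluxes over covers by balls, a device introduced in
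\cite{DaGr11}. In 3D one must also show that vortex stretching is small
compared with dissipation. The relevant mechanism is \emph{geometric
depletion}: by a formula of Constantin \cite{Co94}, parallel vorticity
vectors do not stretch each other. It underlies the regularity criteria
of Constantin and Fefferman \cite{CoFe93} and of Beir\~ao da Veiga and
Berselli \cite{BeBe02}, and their local versions \cite{GrZh06,Gr09}.

\medskip

Dascaliuc and Gruji\'c \cite[Theorem 4.1]{DaGr13} combined these two
lines of work to obtain a 3D enstrophy cascade. They estimate vortex
stretching on each ball of a cover, using a splitting that depends on
the scale together with the Hardy-Littlewood-Sobolev and
Gagliardo-Nirenberg inequalities, and then average the estimates.
Bradshaw and Gruji\'c \cite{BrGr13} carried the scheme over to
magnetohydrodynamics. Leitmeyer \cite{Le15} kept the ball-by-ball
estimate and added a refinement of ensembles, in order to trade the
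localization hypothesis for a Morrey-type one; that variant is not
treated here.

\medskip

We prove the theorem of \cite{DaGr13} by \emph{averaging before
estimating}. The flux is linear in the cut-off, so an ensemble average
is the flux against a single weight, and this weight is pointwise
comparable to the cut-off of the integral domain. No derivative falls
on the weight in the stretching term. That term is therefore dominated
by one integral, in which neither the scale nor the cover appears, and
to which the hypotheses apply verbatim. In particular, no sum of local
suprema in time has to be controlled (see Remark~\ref{sup}). A second
simplification is that the depleted kernel $|x|^{-5/2}$ is a
convolution square root of a multiple of the Hardy weight $|x|^{-2}$.
Hardy's inequality then does the work of both inequalities named above.

\medskip

The setting, the local enstrophy balance, and the idea of separating
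small gradients and distant vorticity are those of \cite{DaGr13}, but
none of its estimates is assumed. As in \cite{DaGr13,Le15}, two
qualitative facts about weak solutions are quoted along with the
hypotheses: local smoothness under coherence, and finiteness of
$\sup_t\|\omega\|_{L^1}$.

\medskip

Section 2 describes the ensemble averages. Section 3 contains the
enstrophy balance and two inequalities for the stretching term. The
theorem is stated and proved in Section 4.

\section{Ensemble averages}

Fix $T>0$, an \emph{integral scale} $R_0>0$, and cut-off parameters
$\frac12<\rho<1$ and $C_0\ge1$. We write $\iint$ for integration over
$\mathbb{R}^3\times(0,T)$ and $\|\cdot\|$ for the norm of
$L^2(\mathbb{R}^3)$.

\medskip

Let $\eta:[0,T]\to[0,1]$ be smooth, equal to $0$ up to time $T/3$ and
to $1$ from time $2T/3$ on. A \emph{cut-off at scale $R$} is a smooth
$\psi:\mathbb{R}^3\to[0,1]$ compactly supported in $B(0,2R_0)$. These
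functions are required to satisfy
\begin{equation}\label{cutoff}
 |\eta'|\le\frac{C_0}{T}\,\eta^{\rho},\qquad
 |\nabla\psi|\le\frac{C_0}{R}\,\psi^{\rho},\qquad
 |\triangle\psi|\le\frac{C_0}{R^2}\,\psi^{2\rho-1}.
\end{equation}
(If different exponents are used in time and in space, let $\rho$ be
the smaller one.) Fix a cut-off $\psi_0$ at scale $R_0$ that equals $1$
on $B(0,R_0)$.

\medskip

Let $0<R\le R_0$. A \emph{$(K_1,K_2)$-cover at scale $R$} consists of
$n$ open balls $B(x_i,R)$, with centers in $B(0,R_0)$, that cover
$B(0,R_0)$. It is required that $1\le nR^3/R_0^3\le K_1$ and that no
point of $B(0,R_0)$ lie in more than $K_2$ of the balls $B(x_i,2R)$.
Each ball carries a cut-off $\psi_i\le\psi_0$ at scale $R$ such that
\begin{equation}\label{cone}
 \psi_i(x)=\psi_0(x)\ \text{ if }\hat x\in B(x_i,R),\qquad
 \psi_i(x)=0\ \text{ if }\hat x\notin B(x_i,2R),
\end{equation}
where $\hat x$ is the point of $\overline{B(0,R_0)}$ nearest to $x$.
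The ball $B(0,R_0)$ itself carries $\psi_0$. For balls that stick out
of $B(0,R_0)$, (\ref{cone}) restates the cone conditions of
\cite[Section 2]{DaGr13}. For the others, the cut-offs of \cite{DaGr13}
equal $1$ on $B(x_i,R)$ and vanish off $B(x_i,2R)$, which gives
(\ref{cone}) because $|\hat x-x_i|\le|x-x_i|$. Put $\phi_i=\eta\psi_i$
for $0\le i\le n$.

\medskip

For $0<\delta\le1$ we have
$\psi_0^\delta\le\sum_{i=1}^n\psi_i^\delta\le K_2\psi_0^\delta$.
Indeed, the doubled balls are open, so at most $K_2$ of them contain
$\hat x$, and the upper bound follows. The lower bound is trivial if
$B(0,R_0)$ belongs to the cover. Otherwise $\hat x$ lies in some
$B(x_i,R)$, unless it lies on one of the circles
$\partial B(x_i,R)\cap\partial B(0,R_0)$. The bound thus holds for
almost every $x$, and by continuity for all. Consequently,
\begin{equation}\label{kstar}
 \frac1{K_*}\,\phi_0^\delta\le\frac{R_0^3}{nR^3}\sum_{i=1}^n\phi_i^\delta
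 \le K_*\,\phi_0^\delta\qquad(0<\delta\le1)
\end{equation}
with $K_*=\max\{K_1,K_2\}$. Below, $K_*\ge1$ may be any constant for
which (\ref{kstar}) holds. This includes the constant $K_*$ of
\cite{DaGr13}, which is defined by requiring (\ref{kstar}) after
integration against every non-negative density. The pointwise
comparison is noted in \cite{BrGr13} and is built into the definition
of an ensemble in \cite{Le15}.

\section{Evolution of the enstrophy and vortex stretching}

Let $u$ be a Leray solution on $\mathbb{R}^3\times(0,T)$ that is
\emph{smooth on} $B(0,2R_0)\times(0,T]$, meaning that $u$ and its
spatial derivatives are bounded on compact subsets of this set. Denote
the vorticity direction by $\xi=\omega/|\omega|$ and the stretching
factor by $\alpha=(\xi\cdot\nabla)u\cdot\xi$, with $\alpha=0$ where
$\omega=0$.

\medskip

By (\ref{vorticity}),
$(\partial_t+u\cdot\nabla-\triangle)\frac12|\omega|^2
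=\alpha|\omega|^2-|\nabla\omega|^2$. Let $w$ be a smooth function
compactly supported in $B(0,2R_0)\times(0,T]$. Integration by parts
against $w$ gives
\begin{equation}\label{balance}
 \iint\tfrac12|\omega|^2\,u\cdot\nabla w
 =D(w)-\iint\tfrac12|\omega|^2(\partial_tw+\triangle w)
 -\iint\alpha|\omega|^2w,
\end{equation}
where
\[
 D(w)=\iint|\nabla\omega|^2w+\int\tfrac12|\omega(x,T)|^2\,w(x,T)\,dx .
\]

\medskip

Two inequalities will be used on the last term of (\ref{balance}). The
first is due to Constantin \cite{Co94}: for almost every $t$, and every
$x\in B(0,2R_0)$ with $\omega(x)\ne0$,
\begin{equation}\label{depletion}
 |\alpha(x)|\le\frac1{2\pi}\int\frac{|\xi(x)\times\omega(y)|}{|x-y|^3}\,dy .
\end{equation}
To see this, take a time at which $u\in H^1(\mathbb{R}^3)$ and freeze
the vector $a=\xi(x)$. The Biot-Savart law gives
\[
 a\cdot u(x')=\frac1{4\pi}\int\frac{x'-y}{|x'-y|^3}\cdot
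 \bigl(a\times\omega(y)\bigr)\,dy ,
\]
and $\alpha(x)$ is the derivative of this function along $a$ at $x'=x$.
Such a derivative equals the principal value integral with the
differentiated kernel, plus a term linear in the value of the density
at $x$ \cite[Section 2.4]{MB02}. The density $a\times\omega$ is smooth
near $x$ and vanishes at $x$, so the extra term is zero and the
integral converges absolutely. Since the derivative of $z/|z|^3$ along
a unit vector has length at most $2|z|^{-3}$, (\ref{depletion})
follows.

\medskip

The second inequality concerns the kernel $k(x)=|x|^{-5/2}$. There is
an absolute constant $c$ such that
\begin{equation}\label{hardy}
 \bigl\|\,k*|v|^2\bigr\|\le c\,\|v\|\,\|\nabla v\|
 \qquad\text{for all }v\in H^1(\mathbb{R}^3;\mathbb{R}^3).
\end{equation}
Indeed, $k*k$ is finite away from the origin (as $\frac52<3<5$),
radial, and homogeneous of degree $-2$. Hence $k*k=c_0|x|^{-2}$, a case
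of the composition formula for Riesz potentials. Tonelli's theorem and
Hardy's inequality, $\int|v(y)|^2|x-y|^{-2}\,dy\le4\|\nabla v\|^2$,
yield
\[
 \bigl\|\,k*|v|^2\bigr\|^2
 =c_0\int|v(x)|^2\int\frac{|v(y)|^2}{|x-y|^2}\,dy\,dx
 \le4c_0\|v\|^2\|\nabla v\|^2 .
\]
(The last step is a familiar way to bound a Hartree energy.)

\section{3D enstrophy cascade}

Given a $(K_1,K_2)$-cover at scale $R$, the ensemble average of the
inward enstrophy fluxes, per unit time and mass, is
\[
 \langle\Phi\rangle_R=\frac1n\sum_{i=1}^n\frac1{TR^3}
 \iint\tfrac12|\omega|^2\,u\cdot\nabla\phi_i .
\]
Let $u$ be a Leray solution on $\mathbb{R}^3\times(0,T)$, and put
$B^*=B(0,2R_0+R_0^{2/3})$. The following are the hypotheses of
\cite{DaGr13}.

\bigskip

\noindent\textbf{(A1) \, Coherence}

\medskip

\noindent There are $M,C_1>0$ such that
\[
 |\xi(x,t)\times\xi(y,t)|\le C_1|x-y|^{1/2}
\]
whenever $0<t<T$, $x\in B(0,2R_0)$, $y\in B^*$, $|\nabla u(x,t)|>M$,
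and both directions are defined. The left-hand side is the sine of the
angle between them.

\medskip

We quote the local regularity theorem of \cite{GrZh06,Gr09} in the form
used in \cite[Section~4]{DaGr13}: a Leray solution is smooth on
$B(0,2R_0)\times(0,T]$ if, for $0<t<T$, the above inequality holds at
all pairs of points of $B(0,2R_0)$ where $|\omega|$ exceeds a fixed
threshold. It applies under (A1) because $|\omega|\le2|\nabla u|$. Its
only role is to place us in the setting of Section 3; no bound is taken
from it.

\bigskip

\noindent\textbf{(A2) \, Modified Kraichnan Scale}

\medskip

\noindent With
\[
 E_0=\frac1{TR_0^3}\iint\tfrac12|\omega|^2\phi_0^{2\rho-1},\qquad
 P_0=\frac{D(\phi_0)}{TR_0^3},\qquad
 \sigma_0=\Bigl(\frac{E_0}{P_0}\Bigr)^{1/2},
\]
one has $\sigma_0<\beta R_0$. The constant $\beta\in(0,1)$ may depend
on the cut-off and cover parameters, on $M$, and on
$B_T=\sup_{0<t<T}\|\omega(t)\|_{L^1}$. As in \cite{DaGr13}, the initial
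vorticity is taken to be a finite Radon measure solely to have
$B_T<\infty$, by \cite{Co90}.

\bigskip

\noindent\textbf{(A3) \, Localization and Modulation}

\medskip

\noindent One has $R_0\le\min\{1,\sqrt T\}$ and, for a suitable
constant $C_2$,
\[
 \int_0^T\!\!\int_{B^*}|\omega|^2\,dx\,dt\le\frac1{C_2},\qquad
 \sup_{0<t<T}\int|\omega(x,t)|^2\psi_0\,dx
 \le2\int|\omega(x,T)|^2\psi_0\,dx .
\]

\bigskip

In \cite{DaGr13}, $\beta$ and $C_2=64K^2K_*^4$ are expressed through
generic constants of the proof. Here any values satisfying
\begin{equation}\label{constants}
 \beta^{-2}\ge8K_*^2\,(C_0^2+M+B_T),\qquad
 C_2\ge(16\,c\,C_1K_*^2)^2
\end{equation}
will do, where $c$ is the constant in (\ref{hardy}).

\begin{thm}\label{cascade}
Suppose that a Leray solution on $\mathbb{R}^3\times(0,T)$, whose
initial vorticity is a finite Radon measure, obeys (A1)-(A3) with
constants as in (\ref{constants}). If $\sigma_0/\beta\le R\le R_0$,
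then every $(K_1,K_2)$-cover at scale $R$ satisfies
\[
 \frac1{2K_*}\,P_0\le\langle\Phi\rangle_R\le2K_*\,P_0 .
\]
\end{thm}

This contains \cite[Theorem 4.1]{DaGr13}, which has $4K_*$ in place of
$2K_*$.

\begin{proof}
Write $E=TR_0^3E_0$ and $P=TR_0^3P_0=D(\phi_0)$. The condition on $R$
says that
\begin{equation}\label{range}
 E\le\beta^2R^2P\le\beta^2R_0^2P .
\end{equation}
Set
\[
 w=\frac{R_0^3}{nR^3}\sum_{i=1}^n\phi_i,\qquad v=\phi_0^{1/2}\omega .
\]
For this $w$, the left-hand side of (\ref{balance}) is
$TR_0^3\langle\Phi\rangle_R$. By (\ref{kstar}),
$\phi_0/K_*\le w\le K_*\phi_0$, so $D(w)$ lies between $P/K_*$ and
$K_*P$. Since $T\ge R^2$ and $\rho\ge2\rho-1$, (\ref{cutoff}) gives
$|\partial_t\phi_i+\triangle\phi_i|\le2C_0R^{-2}\phi_i^{2\rho-1}$, and
then (\ref{kstar}) gives
$|\partial_tw+\triangle w|\le2C_0K_*R^{-2}\phi_0^{2\rho-1}$. Hence, by
(\ref{balance}) and (\ref{range}),
\begin{equation}\label{reduction}
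 \bigl|TR_0^3\langle\Phi\rangle_R-D(w)\bigr|
 \le K_*\Bigl(2C_0\beta^2P+\iint|\alpha||v|^2\Bigr).
\end{equation}
The right-hand side no longer involves $R$ or the cover.

\medskip

Let $g=|\omega|\mathbf{1}_{B^*}$. For almost every $t$ we have, on
$B(0,2R_0)$,
\begin{equation}\label{pointwise}
 |\alpha|\le M+B_TR_0^{-2}+C_1\,k*g .
\end{equation}
This is obvious where $|\nabla u|\le M$. Elsewhere use
(\ref{depletion}): if $y\in B^*$, the integrand is at most
$C_1k(x-y)g(y)$ by (A1), and if $y\notin B^*$, then $|x-y|^3\ge R_0^2$.

\medskip

By (\ref{cutoff}), $\psi_0^{1/2}$ is Lipschitz and
$|\nabla v|\le\phi_0^{1/2}|\nabla\omega|
+\frac{C_0}{2R_0}\phi_0^{\rho-1/2}|\omega|$. By (\ref{range}), the
space-time $L^2$ norm of $\nabla v$ is therefore at most
$(1+C_0\beta)\sqrt P\le2\sqrt P$. Together with
$\phi_0\le\phi_0^{2\rho-1}$ and the modulation part of (A3), this gives
\begin{equation}\label{v}
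 \iint|\nabla v|^2\le4P,\qquad
 \iint|v|^2\le2\beta^2R_0^2P,\qquad
 \sup_{0<t<T}\|v\|^2\le4P .
\end{equation}
As $k$ is even, (\ref{hardy}) implies
$\int(k*g)|v|^2=\int g\,(k*|v|^2)\le c\,\|g\|\,\|v\|\,\|\nabla v\|$.
Now multiply (\ref{pointwise}) by $|v|^2$ and integrate. Using the
Cauchy-Schwarz inequality in time, (\ref{v}), $\iint g^2\le1/C_2$ and
$R_0\le1$, we get
\begin{equation}\label{stretching}
 \iint|\alpha||v|^2\le2(M+B_T)\beta^2P+4cC_1C_2^{-1/2}P .
\end{equation}
By (\ref{constants}), the right-hand side of (\ref{reduction}) is then
at most $P/(2K_*)$. Since $P/K_*\le D(w)\le K_*P$, the theorem follows.
\end{proof}

\begin{obs}\label{sup}
Estimating ball by ball, as in \cite{DaGr13,Le15}, produces the sum
$\sum_i\sup_t\int|\omega|^2\psi_i\,dx$, to which the modulation
assumption is then applied. That assumption concerns $\psi_0$, and it
directly controls only $\sup_t\sum_i\int|\omega|^2\psi_i\,dx$. The
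local suprema may be attained at different times, so this step appears
to need an additional argument, or modulation for each $\psi_i$. The
proof above has no such step.
\end{obs}

\begin{obs}
We have read (A1) as it is used in \cite{DaGr13} and stated in
\cite{Le15}. One could assume less, by requiring coherence only when
$|\nabla u|>M$ at \emph{both} $x$ and $y$. The conclusion of
\cite[Theorem 4.1]{DaGr13} still holds. Indeed, if $|\nabla u(y)|\le M$
then, $v(y)$ being parallel to $\omega(y)$,
\[
 |v(x)|\,|\xi(x)\times\omega(y)|
 =\bigl|\bigl(v(x)-v(y)\bigr)\times\omega(y)\bigr|\le2M|v(x)-v(y)| .
\]
Points with $|x-y|\ge1$ are covered by the term $B_TR_0^{-2}$ in
(\ref{pointwise}). By (\ref{depletion}), the remaining points $y$ of
this kind add to $\int|\alpha||v|^2\,dx$ at most
\[
 \frac M\pi\int_{|z|<1}\|v\|\,\|v-v(\cdot+z)\|\,\frac{dz}{|z|^3}
 \le4M\|v\|\,\|\nabla v\| .
\]
By (\ref{v}), this adds at most $12M\beta P$ to (\ref{stretching}). If
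also $\beta\le1/(48MK_*^2)$, the right-hand side of (\ref{reduction})
is at most $3P/(4K_*)$, whence
$P_0/(4K_*)\le\langle\Phi\rangle_R\le2K_*P_0$.
\end{obs}

\medskip

As in \cite{DaGr13}, \emph{locality} of the averaged flux
$\langle\Psi\rangle_R=R^3\langle\Phi\rangle_R$ is obtained by dividing
the bounds at two scales.

\begin{thm}
Under the hypotheses of Theorem \ref{cascade}, for any two scales $r$
and $R$ in $[\sigma_0/\beta,R_0]$,
\[
 \frac1{4K_*^2}\Bigl(\frac rR\Bigr)^3
 \le\frac{\langle\Psi\rangle_r}{\langle\Psi\rangle_R}
 \le4K_*^2\Bigl(\frac rR\Bigr)^3 .
\]
\end{thm}

\end{document}
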